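\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sp}{\mathcal S_p}
\newcommand{\Sig}{\Sigma_{[p]}}
\newcommand{\F}{\mathcal F}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{hipo}[lemm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}

\title{HOMOTOPY OF INVARIANT SETS OF NORMAL STATES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a von Neumann algebra and $p\in M$ a non zero $\sigma$-finite projection. We determine, with no hypothesis on $M$, the homotopy type of the space of normal states with support equivalent to $p$ (in the norm topology), and of the space of partial isometries with initial projection $p$ (in the ultraweak topology). If $M$ has no minimal projections, both are absolute retracts, and they are homeomorphic to $\ell^2$ when $M_*$ is separable.

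The result on states comes from a more general one. If $M$ has no direct summand $B(K)$ with $\dim K\ge 2$, then the distance between the unitary orbits of two continuous families of normal states is attained, up to any error, by a continuous family of unitaries. It follows that every unitary orbit is contractible, and that every union of closed orbits has the homotopy type of the corresponding space of closed orbits. The condition on $M$ is necessary.
\end{abstract}

\section{Introduction}

The unitary group of an infinite dimensional Hilbert space is contractible, both in the strong topology \cite{dd} and in norm \cite{kui}. For a II$_1$ factor the norm topology gives a non trivial fundamental group \cite{ass}. Popa and Takesaki \cite{pota} proved contractibility in the strong topology for a class of II$_1$ factors containing the hyperfinite one, and Jekel \cite{jek} proved it for all II$_1$ factors with separable predual. Ozawa \cite{oza} found a gap in the cross section argument of \cite{pota}, and obtained cross sections for quotients by unitary groups of strongly stable subalgebras. Continuous families of projections in a II$_1$ factor were compared by Farah and Vaccaro \cite{fava}, under restrictions on the parameter space or on the factor; see \cite{self} for recent work without these restrictions.

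This paper deals with spaces of states. For a von Neumann algebra $M$, let $U_M$ be its unitary group and $\Sigma(M)$ its set of normal states, with the norm topology. For a projection $p\in M$ and $\f\in\Sigma(M)$ put
$$
\Sig(M)=\{\psi\in\Sigma(M):\supp(\psi)\sim p\},\qquad
\mathcal U_\f=\{\f(u^*\cdot u):u\in U_M\},
$$
and give
$$
\Sp(M)=\{v\in M:v^*v=p\}
$$
the ultraweak topology. The main theorem of Andruchow and Varela \cite{av} states that $\Sig(M)$ and $\Sp(M)$ have trivial homotopy groups if $M$ is a separable II$_1$ factor such that $M\bar\otimes B(\ell^2)$ carries a trace scaling flow. They leave open whether the same holds for $\mathcal U_\f$, for every faithful normal state of such a factor.

We remove all the hypotheses of that theorem. If $M$ has no minimal projections, and $p\ne0$ is $\sigma$-finite (otherwise $\Sig(M)$ is empty), then $\Sig(M)$ and $\Sp(M)$ are absolute retracts, hence contractible. They are homeomorphic to $\ell^2$ if $M_*$ is separable. For arbitrary $M$ they have the homotopy types of explicit products of Grassmann and Stiefel manifolds, which come from the type I factor summands.

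The set $\Sig(M)$ is one of many unitarily invariant sets of states, and we treat it as such. Let
$$
d(\f,\psi)=\inf_{u\in U_M}\|\f(u^*\cdot u)-\psi\|,
$$
let $\Omega(M)$ be the associated metric space, studied by Haagerup and St\o rmer \cite{hs}, and let
$$
\wp:\Sigma(M)\to\Omega(M)
$$
be the quotient map. Its fibres are the closures of the unitary orbits. We prove that $\wp$ is \emph{soft}, that is, continuous liftings always extend from closed subsets, exactly when $M$ has no summand $B(K)$ with $\dim K\ge2$. In that case $\wp^{-1}(Y)\to Y$ is a homotopy equivalence for every $Y\subset\Omega(M)$, and every orbit $\mathcal U_\f$ is an absolute retract. This answers the question of \cite{av}, for factors of types II and III alike. In a factor of type III$_1$, \emph{every} non empty invariant set of normal states is contractible.

In general the orbits do not have the homotopy type of the corresponding homogeneous spaces of $U_M$ (Remark \ref{ergodic}), and we do not use \cite{pota}, \cite{oza} or \cite{jek}. Our tool is the following statement. For $M$ as in the last paragraph, and continuous families $f(z),g(z)$ of normal states over any metrizable space, there is a norm continuous family of unitaries $u(z)$ with
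$$
\|f(z)(u(z)^*\cdot u(z))-g(z)\|<d(f(z),g(z))+\e(z),
$$
where $\e$ is any positive continuous function. In type III$_1$ this is a version with parameters of the transitivity theorem of Connes and St\o rmer \cite{cs}. A refinement of that theorem in another direction, for a single pair of states, appears in \cite{llsw}.

Section 2 contains preliminaries. In section 3 we approximate families of contractions weakly by families of unitaries. We use M\"obius transformations, as in Harris' proof of the Russo--Dye theorem \cite{har}, evaluated at a random unitary; multiplication by a generic unitary is also the starting point of \cite{jek}. In section 4 we prove the displayed inequality. The idea of building an almost intertwining unitary from small increments comes from \cite{cs} and \cite{haa}. Here the increments are made almost orthogonal, so that the estimates do not depend on the dimension of the parameter space. Section 5 treats $\wp$ and the orbits, and section 6 the spaces $\Sig(M)$ and $\Sp(M)$.

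\section{Preliminaries and notations}

We call $M$ \emph{diffuse} if it has no minimal projections. Corners and maximal abelian subalgebras of a diffuse algebra are diffuse. Subalgebras are von Neumann subalgebras with the same unit. We write $x\cdot\f=\f(x^*\cdot x)$. The pseudometric $d$ makes sense on all of $M_*^+$, and $\Omega^+(M)\supset\Omega(M)$ denotes the associated metric space. We use $d$ and $\|\ \|$ for functionals and for their classes.

The algebra $M$ acts in standard form \cite{stand} on $H$, with conjugation $J$ and positive cone $\mathcal P$, and on the right by $\zeta x=Jx^*J\zeta$. Each $\f\in M_*^+$ is the vector functional $\omega_\xi$ of a unique $\xi=\xi_\f\in\mathcal P$. One has $\|\xi x\|=\|x^*\xi\|$, $\ \xi_{u\cdot\f}=u\xi u^*$ for $u\in U_M$, and
$$
\|\xi_\f-\xi_\psi\|^2\le\|\f-\psi\|,\qquad
\|\omega_\zeta-\omega_{\zeta'}\|\le2\|\zeta-\zeta'\|\quad(\|\zeta\|,\|\zeta'\|\le1).
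$$
Put $[a,\zeta]=a\zeta-\zeta a$. If $a=a^*$ and $h$ is a Lipschitz function on its spectrum, the joint spectral measure of the left and right actions of $a$ gives
\begin{equation}\label{lip}
\|[h(a),\zeta]\|\le \operatorname{Lip}(h)\,\|[a,\zeta]\|.
\end{equation}
We use Lyapunov's theorem in the following form, obtained by repeated bisection. If $A$ is diffuse abelian and $\rho_1,\dots,\rho_n\in A_*$, there is an increasing family of projections $e_t\in A$ with $e_0=0$, $e_1=1$ and $\rho_j(e_t)=t\rho_j(1)$.

The letter $Z$ denotes a metrizable space. \emph{Map} means continuous map, and maps into $M$, $U_M$, $M_*$ or $H$ are norm continuous. Relations between maps are meant pointwise. Partitions of unity $(t_i)_{i\in I}$ are locally finite, and $V_i=\{t_i>0\}$. A metrizable space $X$ is an \emph{absolute retract} (AR) if every map from a closed subset $B$ of any $Z$ into $X$ extends to $Z$. An AR is contractible. By Dugundji's theorem \cite{dug}, for $B\ne\emptyset$ there are a partition of unity $(t_i)$ on $Z\setminus B$ and points $b_i\in B$ such that $\sum t_if(b_i)$ extends continuously every map $f$ from $B$ to a normed space. Thus non empty convex subsets of normed spaces are ARs.

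The first lemma is a standard nerve argument; compare \cite{usp}.

\begin{lemm}\label{nerve}
Let $(t_i)_{i\in I}$ be a partition of unity on $Z$, and let $G_i$ be subsets of a topological space $E$. Suppose that whenever $\bigcap_{i\in S}V_i\ne\emptyset$, the set $G_S=\bigcap_{i\in S}G_i$ is non empty and its compact subsets are contractible in it. Then there is a map $a:Z\to E$ such that, for each $z$, $a(z)\in G_i$ for some $i$ with $z\in V_i$.
\end{lemm}
\begin{proof}
The simplices of the barycentric subdivision of the nerve of $(V_i)$ are the chains $S_0\subsetneq\dots\subsetneq S_m$ of simplices of the nerve. By induction on $m$, map each of them into $G_{S_0}$. This is possible because its boundary has already been mapped into $G_{S_0}$. Compose with $z\mapsto(t_i(z))$, which locally takes values in a finite subcomplex.
\end{proof}

Let $\widetilde M$ be the crossed product of $M$ by a modular group, with dual action $\vartheta$ and trace $\tau$, where $\tau\circ\vartheta_s=e^{-s}\tau$. For $\f\in M_*^+$ let $h_\f$ be the density of the dual weight, and define a functional on the centre of $\widetilde M$ by $\hat\f(c)=\tau(c\,1_{(1,\infty)}(h_\f))$. Then $\|\hat\f\|=\|\f\|$. Since $h_\f$ is additive in $\f$ and $h_{v\cdot\f}=vh_\f v^*$, we have
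\begin{equation}\label{add}
\Big(\sum_{l=1}^m v_l\cdot\f_l\Big)^{\wedge}=\sum_{l=1}^m\hat\f_l
\end{equation}
for isometries $v_l\in M$ with orthogonal ranges. We need the main theorem of \cite{hs} only in the following case.

\begin{theo}[Haagerup--St\o rmer]\label{HS}
Let $M$ be a factor of type II$_\infty$ or III. Then $d(\f,\psi)=\|\hat\f-\hat\psi\|$ for all $\f,\psi\in M_*^+$. The range of $\f\mapsto\hat\f$ is the convex cone of all positive normal functionals $\chi$ on the centre of $\widetilde M$ with $\chi\circ\vartheta_s\ge e^{-s}\chi$ for $s\ge0$.
\end{theo}

The next two lemmas are essentially known (compare \cite{hs}).

\begin{lemm}\label{centr}
Let $M$ be diffuse and $\f\in M_*^+$. Arbitrarily close to $\f$ there is $\f'\in M_*^+$, of the same norm, which is fixed by $U_A$ for some diffuse abelian subalgebra $A\subset M$.
\end{lemm}
\begin{proof}
The algebra $M$ is a direct product of factors and of an algebra with diffuse centre, and we may treat these separately. If the centre is diffuse, take it for $A$. In a semifinite factor take a maximal abelian subalgebra containing the spectral projections of the density of $\f$.

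Let $M$ be a type III factor and $\f\ne0$. Choose $\psi$ with $\hat\psi=\hat\f/2$, and isometries $v_1,v_2$ with complementary ranges. Then $d(\f,v_1\cdot\psi+v_2\cdot\psi)=0$. So an arbitrarily small perturbation of $\f$, of the same norm, commutes with a projection carrying half of its mass. Repeat this in the two corners, and so on, with summable errors. The limit $\f'$ commutes with a refining sequence of partitions of $1$ into projections of mass $2^{-n}\|\f\|$. Multiplied by $q=\supp(\f')$, they generate a diffuse abelian subalgebra of $qMq$. Add to it a maximal abelian subalgebra of $(1-q)M(1-q)$.
\end{proof}

\begin{lemm}\label{supports}
For any projection $p\in M$, the set $\{\f\in M_*^+:\supp(\f)\precsim p\}$ is closed. In particular $\Sig(M)$ is a union of fibres of $\wp$.
\end{lemm}
\begin{proof}
Let $\f_n\to\psi$, with $e_n=\supp(\f_n)\precsim p$, and put $q=\supp(\psi)$. Since $\psi(1-e_n)\to0$, we have $qe_nq\to q$ ultraweakly. A central projection which annihilates $p$ annihilates $q$. By comparison, after cutting by central projections, we may assume that $p\le q$, that $p$ has central support $1$, and that $p$ is either properly infinite or finite. In the first case $q\precsim p$, because $q$ is $\sigma$-finite. In the second, the normal semifinite traces $\tau$ with $\tau(p)<\infty$ form a separating family, and $\tau(q)\le\liminf\tau(qe_nq)\le\tau(p)$ for each of them. Hence $q=p$.
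\end{proof}

\section{Unitaries weakly close to a contraction}

For $x,v\in M$ with $\|x\|<1$ and $\|v\|\le 1$, put $D=(1-x^*x)^{1/2}$, $D_*=(1-xx^*)^{1/2}$ and
$$
\Phi_x(v)=D_*^{-1}(x+v)(1+x^*v)^{-1}D=x+D_*v(1+x^*v)^{-1}D .
$$
If $v$ is unitary, so is $\Phi_x(v)$. Indeed, it is invertible, and $(x+v)^*D_*^{-2}(x+v)=(1+x^*v)^*D^{-2}(1+x^*v)$.

Fix a diffuse abelian subalgebra $A\subset M$, with closed unit ball $A_1$. Let $\F$ be the uniformly closed linear span of the functions on $A_1$ of the form
\begin{equation}\label{mono}
w\mapsto\rho(wa_1wa_2\cdots a_{k-1}w),\qquad k\ge1,\ \rho\in M_*,\ a_l\in M.
\end{equation}
The functions in $\F$ vanish at $0$, are ultrastrongly continuous, and are uniformly continuous in norm.

\begin{lemm}\label{random}
Let $\mathcal K\subset\F$ be compact and $\e>0$. There is $v\in U_A$, whose spectrum does not contain $-1$, such that $|F(v)|<\e$ for all $F\in\mathcal K$.
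\end{lemm}
\begin{proof}
It suffices to treat finitely many functions (\ref{mono}), with $\|a_l\|\le1$ and $\rho=\langle\,\cdot\,\zeta,\zeta'\rangle$, $\|\zeta\|\le1$. Take a finite partition $1=\sum e_j$ in $A$, and put $v=\sum\lambda_je_j$, where the $\lambda_j$ are independent and uniformly distributed on the circle. Then
$$
F(v)=\sum_{j_1,\dots,j_k}\lambda_{j_1}\cdots\lambda_{j_k}
\langle e_{j_1}a_1e_{j_2}\cdots a_{k-1}e_{j_k}\zeta,\ e_{j_1}\zeta'\rangle .
$$
Two products of the $\lambda_j$ are orthogonal unless their indices differ by a permutation. Also $\sum\|e_{j_1}a_1\cdots a_{k-1}e_{j_k}\zeta\|^2\le1$, by summing successively over $j_1,j_2,\dots$. Hence the expectation of $|F(v)|^2$ is at most $k!\max_j\|e_j\zeta'\|^2$. Since $A$ is diffuse, the sum of these finitely many bounds can be made as small as we wish. Almost surely no $\lambda_j$ equals $-1$.
\end{proof}

\begin{lemm}\label{param}
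Given maps $F_1,\dots,F_n:Z\to\F$, there is a map $w:Z\to U_A$ with $|F_j(z)(w(z))|<1$ for all $j$ and $z$.
\end{lemm}
\begin{proof}
For a finite set $\mathcal E\subset\F$ put
$$
G(\mathcal E)=\{a=a^*\in A:\ |F(re^{ia})|<1/2\ \hbox{ for all } F\in\mathcal E,\ r\in[0,1]\}.
$$
This set is non empty by Lemma \ref{random}. We claim that every compact $K\subset G(\mathcal E)$ is contractible in $G(\mathcal E)$. Below, $F$ ranges over $\mathcal E$, $a$ over $K$, and $r,t$ over $[0,1]$.

Choose $\e>0$ with $|F(re^{ia})|\le1/2-\e$. The functions $x\mapsto F(re^{ia}x)$ form a compact subset of $\F$, so they are ultrastrongly equicontinuous at $1$. Thus there are a normal state $\chi$ and $s_0\in(0,1)$ such that
\begin{equation}\label{equi}
|F(re^{ia}x)-F(re^{ia})|<\e\quad\hbox{ if } x\in U_A \hbox{ and } \re\chi(x)>2s_0-1 .
\end{equation}
Write $v_s=(s+v)(1+sv)^{-1}$. For $0\le s<1$ this is an absolutely convergent power series in $v\in A_1$, with constant term $s$ and values in $A_1$. Therefore the expressions whose moduli appear in the next line form, as functions of $v$, a compact subset of $\F$. Lemma \ref{random} gives $v\in U_A$, without $-1$ in its spectrum, such that
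$$
|F(re^{ia}v_s)-F(rse^{ia})|<\e\ \ (0\le s\le s_0),\qquad
|\chi(v_{s_0})-s_0|<1-s_0,\qquad |F(re^{ita}v)|<1/2 .
$$
For $s\in[0,1]$ write $v_s=e^{ib_s}$, with $b_s$ selfadjoint and $\|b_s\|<\pi$. Then $\tan(b_s/2)=\frac{1-s}{1+s}\tan(b_0/2)$. So $b_s$ is norm continuous, $b_1=0$, and $\re\chi(v_s)$ increases with $s$. It follows that $a+b_s\in G(\mathcal E)$: for $s\le s_0$ by the first inequality, and for $s\ge s_0$ by the second one and (\ref{equi}). By the third, $ta+b_0\in G(\mathcal E)$. These two homotopies contract $K$ to $b_0$.

Now take a partition of unity and points $z_i$ with $\|F_j-F_j(z_i)\|<1/2$ on $V_i$. Apply Lemma \ref{nerve} to $G_i=G(\{F_1(z_i),\dots,F_n(z_i)\})$, and put $w=e^{ia}$.
\end{proof}

\begin{prop}\label{weak}
Let $u\in U_M$, and let $x:Z\to M$, $\rho_j:Z\to M_*$ and $\e_j:Z\to(0,\infty)$, $1\le j\le n$, be maps, with $\|x\|<1$. There is a map $w:Z\to U_A$ such that $|\rho_j(\Phi_x(uw)-x)|<\e_j$ for all $j$.
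\end{prop}
\begin{proof}
By the Neumann series, $w\mapsto\e_j^{-1}\rho_j(D_*uw(1+x^*uw)^{-1}D)$ belongs to $\F$, and it depends continuously on $z$. Apply Lemma \ref{param}.
\end{proof}

\begin{coro}\label{unit}
Let $M$ be diffuse, and let $y:Z\to M$, $\xi:Z\to H$ and $\e:Z\to(0,\infty)$ be maps, with $\|y\|\le1$ and $\|\xi\|=1$. There is a map $u:Z\to U_M$ with
$$
\|(u-y)\xi\|^2\le1-\|y\xi\|^2+\e .
$$
\end{coro}
\begin{proof}
We may assume $\e\le1$. With $x=(1-\e/4)y$, the proposition gives $u$ such that $|\langle(u-x)\xi,y\xi\rangle|<\e/4$. Now use $\|(u-y)\xi\|^2=1-\|y\xi\|^2-2\re\langle(u-y)\xi,y\xi\rangle$.
\end{proof}

\section{Conjugation of families of states}

Given unit vectors $\xi,\eta\in\mathcal P$, put $\partial a=a\xi-\eta a$ for $a\in M$. We look for a contraction $y$ with $\partial y$ small and $\|y\xi\|$ close to $1$. The first lemma describes one step of the construction. For $0<\theta\le1/4$, let $h_\theta$ be the function equal to $1$ on $[0,1-2\theta]$, equal to $0$ on $[1-\theta,1]$, and affine in between.

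\begin{lemm}\label{step}
Let $y\in M$ be a contraction, $v\in U_M$, and $\nu=\|\partial y\|+\|\partial v\|$. Put
$$
x=(1-\theta)y,\quad b=\Phi_x(v)-x,\quad h=h_\theta(y^*y),\quad h'=h_\theta(yy^*),\quad c=h'bh,
$$
and $\xi'=(1-h)\xi$, $\eta'=(1-h')\eta$. Then $\|c\|\le\|b\|\le2$, and:
\begin{enumerate}
\item[a)] $\|y+sc\|\le1$ for $0\le s\le\theta/4$.
\item[b)] $\|\partial c\|\le6\nu\theta^{-2}$.
\item[c)] If $|\langle b\xi',x\xi'\rangle|\le\theta$ and $|\langle bx^*\eta',\eta'\rangle|\le\theta$, then $1-\|y\xi\|\le\|c\xi\|+6\sqrt\theta+5\nu\theta^{-2}$.
\end{enumerate}
\end{lemm}
\begin{proof}
a) Let $e,e'$ be the spectral projections of $y^*y$ and $yy^*$ for $[0,1-\theta]$. Then $ye=e'y$ and $c=e'ce$, so $\|y+sc\|=\max\{\|y(1-e)\|,\|ye+sc\|\}$. Moreover $\|ye\|\le1-\theta/2$.

b) Applying $J$ shows that $\|y^*\eta-\xi y^*\|=\|\partial y\|$. By the Leibniz rule, $\|[y^*y,\xi]\|$ and $\|[yy^*,\eta]\|$ are at most $2\nu$, and $\|[x^*v,\xi]\|\le\nu$. By (\ref{lip}),
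$$
\|[D,\xi]\|,\ \|[D_*,\eta]\|\le\nu/\theta,\qquad \|[h,\xi]\|,\ \|[h',\eta]\|\le2\nu/\theta .
$$
The element $R=(1+x^*v)^{-1}$ satisfies $\|R\|\le1/\theta$ and $[R,\xi]=-R[x^*v,\xi]R$. So each of the four factors of $b=D_*vRD$ contributes at most $\nu\theta^{-2}$ to $\|\partial b\|$. Hence
$$
\|\partial c\|\le4\nu\theta^{-2}+8\nu\theta^{-1}\le6\nu\theta^{-2},\qquad
\|\partial((1-h')b)\|\le4\nu\theta^{-2}+4\nu\theta^{-1}\le5\nu\theta^{-2}.
$$

c) The vector $\xi'$ lies in the spectral subspace where $y^*y\ge1-2\theta$, so $\|x\xi'\|^2\ge(1-4\theta)\|\xi'\|^2$. Since $x+b$ is unitary,
$$
\|b\xi'\|^2=\|\xi'\|^2-\|x\xi'\|^2-2\re\langle b\xi',x\xi'\rangle\le6\theta .
$$
In the same way $\|\eta(1-h')b\|^2=\|b^*\eta'\|^2\le6\theta$. As $b-c=(1-h')b+h'b(1-h)$, we get
$$
\|(b-c)\xi\|\le\|\partial((1-h')b)\|+\|\eta(1-h')b\|+\|b\xi'\|\le5\nu\theta^{-2}+6\sqrt\theta .
$$
Finally, $\|b\xi\|\ge1-\|x\xi\|\ge1-\|y\xi\|$.
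\end{proof}

\begin{prop}\label{modulus}
There is a continuous non decreasing function $\mu:(0,\infty)\to(0,\infty)$, with $\mu(0+)=0$, which has the following property. If $M$ is diffuse, and $f,g:Z\to\Sigma(M)$ and $\e:Z\to(0,\infty)$ are maps with $d(f,g)<\e$, then there is a map $u:Z\to U_M$ with $\|u\cdot f-g\|\le\mu(\e)$.
\end{prop}
\begin{proof}
Let $\kappa(t)=\frac12t^3\exp(-37t^{-5})$, an increasing function, and put
$$
\delta=\sqrt\e,\qquad\theta=\kappa^{-1}(\min\{\delta,\kappa(1/4)\}),\qquad\mu(\e)=20\,\theta^{1/4}.
$$
Let $\xi=\xi_f$ and $\eta=\xi_g$. These, as well as $\delta$ and $\theta$, depend continuously on $z$.

Given $z_0$, there is $u_0\in U_M$ with $\|u_0\xi-\eta u_0\|<\delta$ at $z_0$. By Lemma \ref{centr} there is $\xi_0\in\mathcal P$, as close to $\xi(z_0)$ as we wish, which commutes with a diffuse abelian subalgebra $A$. Then, near $z_0$,
$$
\|\partial(u_0w)\|\le\|\xi-\xi_0\|+\|u_0\xi_0-\eta u_0\|<\delta\quad\hbox{ for all } w\in U_A .
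$$
We obtain a partition of unity $(t_i)_{i\in I}$, unitaries $u_i$ and diffuse abelian subalgebras $A_i$, such that $\|\partial(u_iw)\|<\delta$ on $V_i$ for all $w\in U_{A_i}$. We may assume $\inf_{V_i}\theta>0$. Splitting each $t_i$ into finitely many equal parts, we may also assume $t_i\le\theta^3/16$. Put $s_i=(t_i/\theta)^{1/2}$, so that
$$
s_i\le\theta/4,\qquad\sum_i s_i^2=1/\theta .
$$

Well order $I$. We define maps $c_i:V_i\to M$ with $\|c_i\|\le2$ recursively, and extend $s_ic_i$ by zero to a map on $Z$. Suppose that $c_j$ is defined for $j<i$, and put $y_i=\sum_{j<i}s_jc_j$. This sum is locally finite, and $\|y_i\|\le1$ by \ref{step} a) applied to the previous steps. Let $c_i$ be the element $c$ of Lemma \ref{step} for $y=y_i$ and $v=u_iw_i$, where $w_i:V_i\to U_{A_i}$ is chosen so that the two hypotheses of \ref{step} c) hold, and
\begin{equation}\label{cross}
2|\langle\partial c_i,\partial y_i\rangle|\le s_i\delta^2,\qquad
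2|\langle c_i\xi,y_i\xi\rangle|\le s_i\theta^2 .
\end{equation}
Proposition \ref{weak} provides $w_i$, because each of these four conditions bounds a normal functional of $b$, and the functionals are continuous in $z$ and do not involve $w_i$. Put $y=\sum_is_ic_i$. By Corollary \ref{unit} there is a map $u:Z\to U_M$ with $\|(u-y)\xi\|^2\le1-\|y\xi\|^2+\theta$.

Fix $z$, and consider only the finitely many $i$ with $z\in V_i$. If $\theta=1/4$, then $\mu(\e)>2$ and there is nothing to prove. So let $\delta=\kappa(\theta)$. Put $Q_i=\|\partial y_i\|^2+\delta^2$. The number $\nu_i$ of Lemma \ref{step} satisfies $\nu_i^2\le2Q_i$. By \ref{step} b) and (\ref{cross}),
$$
\|\partial(y_i+s_ic_i)\|^2+\delta^2\le Q_i+s_i^2(\delta^2+72\theta^{-4}Q_i)\le Q_i\exp(73\theta^{-4}s_i^2).
$$
The first $Q_i$ equals $\delta^2$. Hence all the $\nu_i$, and also $\|\partial y\|$, are at most $2\delta\exp(37\theta^{-5})=\theta^3$.

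Again by (\ref{cross}),
\begin{equation}\label{mass}
\|(y_i+s_ic_i)\xi\|^2\ge\|y_i\xi\|^2+s_i^2(\|c_i\xi\|^2-\theta^2).
\end{equation}
Summing, $\sum s_i^2\|c_i\xi\|^2\le1+\theta$. So $\|c_i\xi\|^2\le2\theta$ for some $i$. For this $i$, \ref{step} c) gives $1-\|y_i\xi\|\le10\sqrt\theta$, and (\ref{mass}) gives $\|y\xi\|^2\ge\|y_i\xi\|^2-\theta$. Thus $\|(u-y)\xi\|^2\le20\sqrt\theta+2\theta\le21\sqrt\theta$, and
$$
\|u\xi-\eta y\|\le\|(u-y)\xi\|+\|\partial y\|\le5\theta^{1/4}.
$$
Therefore $\|u\cdot f-\omega_{\eta y}\|\le10\theta^{1/4}$. Since $\omega_{\eta y}\le g$, we also have $\|g-\omega_{\eta y}\|=(u\cdot f-\omega_{\eta y})(1)\le10\theta^{1/4}$.
\end{proof}

We now improve the bound $\mu(\e)$ to the best possible one, under the following assumption.

\begin{hipo}\label{hyp}
Every minimal projection of $M$ is central. Equivalently, $M$ has no direct summand $B(K)$ with $\dim K\ge2$.
\end{hipo}

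\begin{lemm}\label{pairs}
Assume \ref{hyp}. Given maps $\alpha,\beta:Z\to\Omega^+(M)$ and $\e:Z\to(0,1]$, there are maps $f,g:Z\to M_*^+$ with
$$
d(f,\alpha)\le\e,\qquad d(g,\beta)\le\e,\qquad\|f-g\|\le d(\alpha,\beta)+\e .
$$
\end{lemm}
\begin{proof}
The case $M=\mathbb C$ is trivial. If $M$ is a II$_1$ factor, fix a trace preserving embedding $L^\infty[0,1]\subset M$, and replace the density of each functional by its decreasing rearrangement in $L^1[0,1]$. This operation is unitarily invariant and contractive, and it does not change the class in $\Omega^+(M)$ (see \cite{hn}, \cite{hs}). So it defines an isometric cross section $\Omega^+(M)\to M_*^+$, which we compose with $\alpha$ and $\beta$.

For the next two cases choose a partition of unity $(t_i)$, functionals $\f_i,\psi_i\in M_*^+$ and numbers $\e_i>0$ such that
$$
d(\alpha,\f_i)<\e_i,\qquad d(\beta,\psi_i)<\e_i,\qquad4\e_i\le\e\qquad\hbox{ on } V_i .
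$$
Put $d_i=d(\f_i,\psi_i)$, so that $|d_i-d(\alpha,\beta)|<2\e_i$ on $V_i$. By A.~H.~Stone's theorem we may take the cover $\sigma$-discrete. So there are integers $n(i)\ge1$ such that $V_i\cap V_j=\emptyset$ if $i\ne j$ and $n(i)=n(j)$.

\emph{Factors of type II$_\infty$ or III.} Fix isometries $v_1,v_2,\ldots\in M$ with orthogonal ranges. Given $i$ and an integer $m$, Theorem \ref{HS} gives $\f,\psi$ with $\hat\f=\hat\f_i/m$, $\hat\psi=\hat\psi_i/m$ and $\|\f-\psi\|\le d_i/m+1/m^2$. For $t\in[0,1]$ put $\lambda_l(t)=\min\{1,(mt-l+1)_+\}$ and
$$
f_i(t)=\sum_{l=1}^m\lambda_l(t)\,v_l\cdot\f,\qquad g_i(t)=\sum_{l=1}^m\lambda_l(t)\,v_l\cdot\psi .
$$
The $\lambda_l(t)$ add up to $mt$, and at most one of them differs from $0$ and $1$. By (\ref{add}), if $m$ is large, the three numbers
$$
\|\widehat{f_i(t)}-t\hat\f_i\|,\qquad\|\widehat{g_i(t)}-t\hat\psi_i\|,\qquad\|f_i(t)-g_i(t)\|-td_i
$$
are at most $2^{-n(i)}\e_i$ for all $t$. Put $f=\sum_iv_{n(i)}\cdot f_i(t_i)$ and $g=\sum_iv_{n(i)}\cdot g_i(t_i)$. At each point the non zero terms have different $n(i)$, so their errors add up to at most $\e/4$. By (\ref{add}) and \ref{HS}, $d(f,\alpha)$ and $d(g,\beta)$ are at most $\e/2$. Also $\|f-g\|\le d(\alpha,\beta)+3\e/4$.

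\emph{Algebras with diffuse $\sigma$-finite centre.} Here Lyapunov's theorem is used as in the selection theory of decomposable sets \cite{bc}. Let $G_i$ be the set of pairs $(\f,\psi)\in M_*^+\times M_*^+$ with
$$
d(\f,\f_i)<\e_i,\qquad d(\psi,\psi_i)<\e_i,\qquad\|\f-\psi\|<d_i+2\e_i .
$$
A pair in $G_i$ satisfies the required inequalities at every point of $V_i$, so it suffices to check the hypothesis of Lemma \ref{nerve}. If $z\in\bigcap_{i\in S}V_i$, then $G_S$ contains suitable representatives of $(\alpha(z),\beta(z))$.

Let $K\subset G_S$ be compact. The inequalities defining $G_S$ hold on $K$ with some margin $2\gamma>0$. Let $K_0\subset K$ be a finite $\gamma$-net for the sum norm. For each $(\f,\psi)\in K_0$ and $i\in S$, choose unitaries $u,u'$ such that $u\cdot\f-\f_i$ and $u'\cdot\psi-\psi_i$ have norm less than $\e_i-\gamma$. There is an increasing family of central projections $e_t$, from $0$ to $1$, with $\|e_t\rho\|=|\rho|(e_t)=t\|\rho\|$ for all these differences $\rho$, and for all $\rho=\f-\psi$ with $(\f,\psi)\in K_0$. Adding a faithful normal state of the centre to the list makes $e_t$ strongly continuous. Fix $k_0\in K_0$. Unitaries can be chosen independently under $e_t$ and $1-e_t$. Hence, for $k\in K_0$, the pair $(1-e_t)k+e_tk_0$ satisfies the inequalities with margin $\gamma$. The same formula therefore contracts $K$ inside $G_S$.

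\emph{The general case.} The algebra $M$ is a direct product of algebras $M_j$ of the kinds already treated, and $d$ is the sum of the distances in the $M_j$. Put $m_j=\|\alpha_j\|+\|\beta_j\|$ and $m=\sum m_j$. On the open set $\{m_j>0\}$ take $f_j,g_j$ for the tolerance $\e m_j/(1+m)$, and extend them by zero. Then $\|f_j\|,\|g_j\|\le2m_j$, and $z\mapsto(m_j(z))_j$ is continuous in the $\ell^1$ norm. So $f=\sum f_j$ and $g=\sum g_j$ are continuous, and they satisfy the inequalities.
\end{proof}

\begin{theo}\label{sharp}
Assume \ref{hyp}. For all maps $f,g:Z\to\Sigma(M)$ and $\e:Z\to(0,\infty)$ there is a norm continuous $u:Z\to U_M$ such that
$$
\|u\cdot f-g\|<d(f,g)+\e .
$$
\end{theo}
\begin{proof}
We have $M=M_0\oplus C$, with $M_0$ diffuse and $C$ abelian. Replace $C$ by $C\bar\otimes L^\infty[0,1]$, and extend the states by means of Lebesgue measure. This changes no distances, and only the $M_0$ component of a unitary acts on states. So we may assume that $M$ is diffuse.

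Choose a map $\gamma:Z\to(0,1/2]$ with $2\mu(3\gamma)+3\gamma<\e$. Apply Lemma \ref{pairs} to $\wp f$, $\wp g$ and $\gamma$, and normalize the resulting functionals, which moves each by at most $\gamma$. We get $f',g':Z\to\Sigma(M)$ with $d(f,f'),d(g,g')\le2\gamma$ and $\|f'-g'\|\le d(f,g)+3\gamma$. Proposition \ref{modulus} gives maps $u_1,u_2$ such that $\|u_1\cdot f-f'\|$ and $\|u_2\cdot g-g'\|$ are at most $\mu(3\gamma)$. Take $u=u_2^*u_1$.
\end{proof}

\section{The map $\wp$ and the orbits $\mathcal U_\f$}

\begin{lemm}\label{section}
Under \ref{hyp}, $\wp$ has a continuous cross section $\sigma:\Omega(M)\to\Sigma(M)$.
\end{lemm}
\begin{proof}
Lemma \ref{pairs}, followed by normalization, gives maps $\sigma_n:\Omega(M)\to\Sigma(M)$ with $d(\sigma_n(\alpha),\alpha)\le2^{-n}$. By Theorem \ref{sharp} we can conjugate them one after another so that $\|\sigma_{n+1}-\sigma_n\|\le2^{1-n}$. Their uniform limit is a cross section.
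\end{proof}

\begin{lemm}\label{extension}
Suppose that $M$ satisfies the conclusion of \ref{sharp}. Let $B\subset Z$ be closed, and let $h:Z\to\Sigma(M)$ and $f:B\to\Sigma(M)$ be maps with $\wp f=\wp h$ on $B$. Then $f$ extends to a map $F:Z\to\Sigma(M)$ with $F(z)\in\mathcal U_{h(z)}$ for $z\notin B$.
\end{lemm}
\begin{proof}
We may assume $B\neq\emptyset$. Extend $f$ to a map $g$ from $Z$ to the convex set $\Sigma(M)$. Choose $u:Z\setminus B\to U_M$ with
$$
\|u\cdot h-g\|<d(h,g)+\dist(\cdot,B).
$$
The right hand side is continuous on $Z$ and vanishes on $B$. So $F=u\cdot h$ extends $f$ continuously.
\end{proof}

The map $\wp$ is called \emph{soft} if, for all $Z$, all closed $B\subset Z$ and all maps $\alpha:Z\to\Omega(M)$, every continuous lifting of $\alpha|_B$ extends to a continuous lifting of $\alpha$.

\begin{theo}\label{soft}
For a von Neumann algebra $M$ the following are equivalent.
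\begin{enumerate}
\item[a)] $M$ has no direct summand $B(K)$ with $\dim K\ge2$.
\item[b)] The conclusion of Theorem \ref{sharp} holds.
\item[c)] The map $\wp:\Sigma(M)\to\Omega(M)$ is soft.
\item[d)] Every non empty unitarily invariant subset of a fibre of $\wp$ is an AR.
\item[e)] The orbit $\mathcal U_\f$ is contractible for every $\f\in\Sigma(M)$.
\end{enumerate}
\end{theo}
\begin{proof}
We know that a) implies b). It implies c) by Lemma \ref{extension} with $h=\sigma\alpha$. Condition b) implies d) by the same lemma with $h$ constant, and d) implies e). If a) fails, the vector states of the summand $B(K)$ form an orbit which is closed, and hence is a fibre of $\wp$. It is homeomorphic to the projective space of $K$, whose second homotopy group is $\mathbb Z$. So e) fails. So does c), because the fibres of a soft map are ARs.
\end{proof}

\begin{coro}\label{saturated}
Assume \ref{hyp}, let $Y\subset\Omega(M)$ be any subset, and put $X=\wp^{-1}(Y)$. Then $\wp:X\to Y$ is a homotopy equivalence, and it has the homotopy lifting property for metrizable spaces. Moreover, $X$ is an AR if and only if $Y$ is.
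\end{coro}
\begin{proof}
Softness for $X\times\{0,1\}\subset X\times[0,1]$ joins the identity of $X$ to $\sigma\wp$ within the fibres. Softness for $Z\times\{0\}\subset Z\times[0,1]$ lifts homotopies. If $X$ is an AR, so is its retract $\sigma(Y)\cong Y$. If $Y$ is an AR and $f:B\to X$ is given, extend $\wp f$ and lift the extension.
\end{proof}

\begin{coro}\label{three}
In a factor of type III$_1$, every non empty unitarily invariant set of normal states is an AR.
\end{coro}
\begin{proof}
The centre of $\widetilde M$ is trivial, so $\Omega(M)$ is a point (\cite{cs}, or \ref{HS}). Apply \ref{soft} d).
\end{proof}

\begin{rema}\label{ergodic}
There are III$_1$ factors with a faithful normal state $\f$ whose centralizer is $\mathbb C$ \cite{ht}. In the strong topology $U_M$ is then contractible, by the argument of \cite{dd}, and $U_M/\mathbb T$ has second homotopy group $\mathbb Z$. So the continuous bijection $U_M/\mathbb T\to\mathcal U_\f$ is not even a homotopy equivalence.
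\end{rema}

\begin{rema}
Corollary \ref{saturated} does not extend to all invariant sets $X$, with $Y=\wp(X)$. In the hyperfinite II$_1$ factor take selfadjoint elements $a,a'$, uniformly distributed on $[-1,1]$, such that $a$ generates a maximal abelian subalgebra and $a'$ does not. The densities $1+ta$ and $1+ta'$, for $1/4\le t\le1/2$, define an arc $Y\subset\Omega(M)$ over which each fibre contains at least two orbits. There are continuum many paths in $\wp^{-1}(Y)$ with non constant projection, and each meets continuum many fibres. By transfinite induction mark one point on each such path, in pairwise different fibres. In every fibre over $Y$ choose an orbit without a marked point, and let $X$ be the union of these orbits. Then $\wp(X)=Y$, but every path in $X$ stays in one fibre.
\end{rema}

\section{States with support equivalent to $p$}

We identify the normal states of $pMp$ with the normal states of $M$ supported under $p$. The next lemma also follows from \cite{hs}; we give a direct proof.

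\begin{lemm}\label{corner}
Let $M$ be diffuse, $p\ne0$ a $\sigma$-finite projection, and $N=pMp$. The inclusion $\Sigma(N)\subset\Sigma(M)$ induces a homeomorphism of $Y'=\wp(\Sig(N))\subset\Omega(N)$ onto $Y=\wp(\Sig(M))\subset\Omega(M)$.
\end{lemm}
\begin{proof}
Clearly $d_M\le d_N$ on $\Sigma(N)$. Suppose that $\f,\psi\in\Sigma(N)$, $u\in U_M$ and $\|u\cdot\f-\psi\|<\e$. Put $y=pup$. Then
$$
\f(|u-y|^2)=1-\f(y^*y)=(u\cdot\f)(1-p)<\e .
$$
Corollary \ref{unit}, for $N$ and $Z$ a point, gives $v\in U_N$ with $\f(|v-y|^2)<\e$. Hence $d_N(\f,\psi)\le\e+4\sqrt\e$, and $\Omega(N)\to\Omega(M)$ is a topological embedding. If $\psi\in\Sig(M)$, take $v$ with $v^*v=\supp(\psi)$ and $vv^*=p$. Then $v\cdot\psi\in\Sig(N)$. Since $\|v\xi_\psi\|=1$, Corollary \ref{unit} shows that $d_M(v\cdot\psi,\psi)=0$. So $Y'$ is mapped onto $Y$.
\end{proof}

We come to the main results.

\begin{theo}\label{main}
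Let $M$ be a diffuse von Neumann algebra and $p\ne0$ a $\sigma$-finite projection. Then $\Sig(M)$, with the norm topology, and $\Sp(M)$, with the ultraweak topology, are absolute retracts. If $M_*$ is separable, both are homeomorphic to $\ell^2$.
\end{theo}
\begin{proof}
Keep the notation of \ref{corner}. The set $\Sig(N)$ is convex, because a projection of $N$ which dominates a projection equivalent to $p$ is itself equivalent to $p$. By Lemma \ref{supports}, $\Sig(N)=\wp^{-1}(Y')$ and $\Sig(M)=\wp^{-1}(Y)$. Corollary \ref{saturated} for $N$ shows that $Y'\cong Y$ is an AR. The same corollary for $M$ shows that $\Sig(M)$ is an AR.

Fix a normal state $\f_0$ with support $p$, and let $\xi=\xi_{\f_0}$. On $\Sp(M)$ the ultraweak and strong topologies agree, and they are given by the complete metric $\|(v-v')\xi\|$. Let $B\subset Z$ be closed and non empty, and let $f:B\to\Sp(M)$ be continuous for this metric. Dugundji's formula $y=\sum t_if(b_i)$ gives a norm continuous family of contractions on $Z\setminus B$ such that $y\xi$ extends $f\xi$ continuously. Apply Corollary \ref{unit} with $\e=\dist(\cdot,B)$. As $z$ tends to a point of $B$, $\|y\xi\|\to1$, and so $\|(u-y)\xi\|\to0$. Thus $up$ extends $f$, and $\Sp(M)$ is an AR.

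Next we check that $\Sig(M)$ is completely metrizable. A state $\f\in\Sigma(N)$ lies in $\Sig(N)$ if and only if $\f_0$ is in the closure of $\{x\cdot\f:x\in N\}$. Indeed, if $\f\in\Sig(N)$, then some $v\cdot\f$ is faithful on $N$, and so it is given by a cyclic vector in the standard form of $N$. The converse follows from Lemma \ref{supports}, since $\supp(x\cdot\f)\precsim\supp(\f)$. So $\Sig(N)$ is a $G_\delta$ set in $\Sigma(N)$, and its closed subset $\sigma(Y')\cong Y$ is completely metrizable. Hence $Y$ is a $G_\delta$ set in $\Omega(M)$, and $\Sig(M)$ is a $G_\delta$ set in $\Sigma(M)$.

Now let $M_*$ be separable. Toru\'nczyk's theorem \cite{tor} says that a separable, completely metrizable AR $X$ is homeomorphic to $\ell^2$ if the following holds for some compatible metric. For every map $\e:X\to(0,1)$ and every sequence of maps $f_n$ from the Hilbert cube to $X$, there are maps $g_n$ with $\dist(g_n,f_n)\le\e\circ f_n$ whose images form a discrete family. This follows from the property
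\begin{itemize}
\item[$(*)$] for compact $K,L\subset X$ and a map $\e:K\to(0,1/2]$, there is a map $g:K\to X$ with $\dist(g(x),x)\le4\e(x)$ and $\dist(g(x),L)\ge\e(x)/2$.
\end{itemize}
To see this, apply $(*)$ to $\e/4$, with $K$ the image of $f_n$ and $L$ the union of the images of $g_1,\dots,g_{n-1}$, and put $g_n=gf_n$. If every neighbourhood of a point $x$ met two of the images, there would be $m_k<n_k$ and points $q_k,q_k'$ with $g_{m_k}(q_k')\to x$ and $g_{n_k}(q_k)\to x$. Then $\e(f_{n_k}(q_k))\to0$, so $f_{n_k}(q_k)\to x$ and $\e(x)=0$, which is absurd.

It remains to prove $(*)$. By Lyapunov's theorem, there are selfadjoint unitaries $w\in M$ at which a given compact set of normal functionals is uniformly as small as we wish.

For $X=\Sig(M)$ put $a=(1+\e w)^{1/2}$, with $\e=\e(\f)$, and $g(\f)=a\cdot\f/\f(a^2)$. Since $a$ is invertible, $g(\f)\in X$. Since $\|a-1\|\le\e$, we have $\|g(\f)-\f\|\le4\e$. Moreover
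$$
g(\f)(w)=\frac{\f(w)+\e}{1+\e\f(w)} .
$$
If the states in $K\cup L$ are small enough at $w$, then $g(\f)(w)-\psi(w)\ge\e/2$ for $\f\in K$ and $\psi\in L$.

For $X=\Sp(M)$ put $g(v)=e^{i\e w}v$, with $\e=\e(v)$. Then $\|(g(v)-v)\xi\|\le\e$. For $v\in K$ and $v'\in L$,
$$
\|(g(v)-v')\xi\|^2\ge2-2\cos\e-2|\langle wv\xi,v'\xi\rangle|,
$$
and for a suitable $w$ this is at least $\e^2/4$.
\end{proof}

An arbitrary von Neumann algebra has the form $M=M_0\oplus\prod_{j\in\Lambda}B(K_j)$, with $M_0$ diffuse or zero. Let $p_j$ be the components of $p$, and $k_j$ the rank of $p_j$ for $j\in\Lambda$. For finite $k$, denote by $\mathrm{Gr}_k(K)$ the space of projections of rank $k$ on $K$, and by $\mathrm{St}_k(K)$ the space of orthonormal $k$-frames, both with the norm topology. An empty product is a point.

\begin{theo}\label{general}
Let $M$ be any von Neumann algebra and $p\in M$ a projection.
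\begin{enumerate}
\item[a)] If $p\ne0$ is $\sigma$-finite, then $\Sig(M)$ is homotopy equivalent to
$$
\prod_{j:\ k_j<\infty}\mathrm{Gr}_{k_j}(K_j).
$$
It is contractible if and only if there is no $j$ with $k_j$ finite and $0<k_j<\dim K_j$.
\item[b)] For every $p$, the space $\Sp(M)$ is homotopy equivalent to
$$
\prod_{j:\ \dim K_j<\infty}\mathrm{St}_{k_j}(K_j).
$$
It is contractible if and only if $p_j=0$ whenever $\dim K_j<\infty$.
\end{enumerate}
\end{theo}
\begin{proof}
a) Write $M_j=B(K_j)$, and let $I$ be the countable set of those $j\in\Lambda\cup\{0\}$ with $p_j\ne0$. Recording the norms of the components of a state, and the normalized components, gives a homeomorphism
$$
\Sig(M)\cong\Delta\times\prod_{j\in I}\Sigma_{[p_j]}(M_j),
$$
where $\Delta\subset\ell^1(I)$ is the convex set of strictly positive probability vectors. The factor with $j=0$ is contractible by Theorem \ref{main}. If $k_j$ is infinite, the $j$-th factor is the convex set of density operators of infinite rank. If $k_j$ is finite, the support is norm continuous on the density operators $h$ of rank $k_j$, and $(1-t)h+t\supp(h)/k_j$ deforms them onto a copy of $\mathrm{Gr}_{k_j}(K_j)$. The last assertion holds because $\pi_2(\mathrm{Gr}_k(K))=\mathbb Z$ for $0<k<\dim K$.

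b) The space $\Sp$ of a direct product of algebras is the topological product of the corresponding spaces. Now $M$ is a direct product of matrix algebras, of $\sigma$-finite finite diffuse algebras, and of a properly infinite algebra. The matrix algebras give the Stiefel manifolds, which are closed manifolds of positive dimension when $k_j>0$, and so are not contractible. The finite diffuse algebras give contractible spaces, by Theorem \ref{main}.

For a properly infinite algebra we use the argument of \cite{dd}. The algebra contains a unital copy of $B(L^2[0,1])$. So it contains a strongly continuous path of isometries $r_t$, $1/2\le t\le1$, with $r_1=1$, given by the dilations of $L^2[0,1]$ onto $L^2[0,t]$. It also contains an isometry $r$ with range orthogonal to that of $r_{1/2}$. The homotopy $v\mapsto r_tv$, followed by $(\cos s)\,r_{1/2}v+(\sin s)\,rp$ for $0\le s\le\pi/2$, is a contraction.
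\end{proof}

\begin{rema}
We have identified the homeomorphism type only for diffuse algebras with separable predual. Also, softness in Theorem \ref{soft} cannot be replaced by local triviality: in a II$_1$ factor, the fibre of $\wp$ through the trace is the only one reduced to a point.
\end{rema}

\end{document}
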